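\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[letterpaper, margin=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title[Overlap-free Words from Two Choices]{Overlap-free Words from Two Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A word is \emph{overlap-free} if none of its factors has exponent greater than $2$. In 1912 Thue constructed an infinite overlap-free word over two letters. We prove that, over any alphabet, overlaps can be avoided by forbidding a single letter at each step, according to an explicit rule. Hence an infinite overlap-free word can be chosen from arbitrary lists of size two, even if the lists are revealed one at a time by an adversary. Both the size of the lists and the exponent are optimal. Until now lists of size two were known to suffice for avoiding cubes, by a computer-assisted proof. The same idea gives a short proof that square-free words can be chosen from lists of size three, and it determines the exact value of a family of Thue games. No computer verification is needed.
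\end{abstract}

\maketitle

\section{Introduction}

The \emph{exponent} of a non-empty word is its length divided by its least period. A word is \emph{square-free} if all its factors have exponent less than $2$, and \emph{overlap-free} if all its factors have exponent at most $2$. Thue found an infinite square-free word over three letters \cite{Thue1906} and an infinite overlap-free word over two letters \cite{Thue1912} (see \cite{Lothaire}). Both come from substitutions.

Building such words letter by letter is a more delicate task, because there are dead ends. For instance, none of the letters $\mathtt{a,b,c}$ can be appended to $\mathtt{abacaba}$ without creating a square. Grytczuk, Kordulewski, and Niewiadomski \cite{GKN} showed that inserting a letter inside the word need not help either: there are infinitely many \emph{extremal} ternary square-free words, in which every insertion creates a square. They also proposed a greedy \emph{nonchalant} procedure, which inserts a letter as far to the right as possible, and conjectured that it never stops. This is known for at least $17$ letters by Hong and Zhang \cite{HongZhang}, and for at least $5$ letters by Hng and Rathke \cite{HngRathke}.

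In this paper we look for a greedy procedure that never stops, works over the smallest possible alphabets, and leaves as much freedom as possible. Let $\mathbb A$ be a linearly ordered alphabet, finite or not. For a finite or infinite word $W=w_1w_2\dots$ we write $W_n=w_1\dots w_n$. A \emph{rule} is a function $f$ assigning a letter to every non-empty finite word. The word $W$ \emph{obeys} $f$ if $w_{n+1}\neq f(W_n)$ for all $1\le n<|W|$. So a rule forbids just one letter at each step. Our main result says that this is enough.

\begin{theorem}\label{Theorem Overlap}
There is an explicit rule $f$ such that every word obeying $f$ is overlap-free. The letter $f(W)$ can be computed with $O(|W|)$ comparisons of letters.
\end{theorem}

Every set of two letters contains one that is not forbidden. Thus Thue's theorem of 1912 holds for arbitrary lists.

\begin{corollary}\label{Corollary Lists}
For every sequence $L_1,L_2,\dots$ of sets of size two there is an infinite overlap-free word with $w_n\in L_n$ for all $n$. This remains true if each $L_{n+1}$ is chosen by an adversary after $w_1,\dots,w_n$ have been fixed.
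\end{corollary}

The exponent is best possible, since every binary word of length four contains a square.

The list version of Thue's theorems has a long history. Grytczuk, Przyby\l o, and Zhu \cite{GPZ} proved that squares can be avoided with lists of size four (see also \cite{GKM}), and conjectured that three is enough. This conjecture was settled recently by Rosenfeld \cite{Rosenfeld}. For lists of size two, the best earlier result known to us is due to Bui and Rosenfeld \cite{BuiRosenfeld}, who showed that cubes can be avoided. Both \cite{BuiRosenfeld} and \cite{Rosenfeld} cover adversarial lists, and both rely on weights found and verified by computer. The counting method behind them yields exponentially many words. It therefore cannot give Corollary \ref{Corollary Lists}, as only polynomially many binary words of length $n$ have all exponents below $7/3$ \cite{KS}.

The rule is easy to describe. We use two orders on $\mathbb A$, the given one and its reverse. Each of them extends to a lexicographic order on words, in which a proper prefix of a word is smaller than the word. A non-empty word is \emph{Lyndon} if it is smaller than all its proper non-empty suffixes. Denote by $\tilde U$ the reversal of $U$, and call a word \emph{mixed} if it contains two distinct letters.

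A mixed word $W$ ends with $xy^j$, for some letters $x\neq y$ and some $j\geq 1$. Let $\prec_W$ be that one of the two orders in which $y\prec_W x$. The \emph{root} $R(W)$ is the longest suffix $U$ of $W$ such that $\tilde U$ is Lyndon with respect to $\prec_W$. The suffix $xy^j$ has this property, so $|R(W)|\geq 2$. For instance, if $\mathtt a<\mathtt b<\mathtt c$, then
$$R(\mathtt{abcba})=\mathtt{bcba}\qquad\text{and}\qquad R(\mathtt{abcbacabc})=\mathtt{bacabc}.$$
For a word $V$ and a letter $x$ we now put
\begin{equation}\label{Rule}
f(Vx)=\begin{cases}
\text{the second letter of }R(V),&\text{if $V$ is mixed and does not end with $x$,}\\
x,&\text{otherwise.}
\end{cases}
\end{equation}
Over $\{\mathtt{a,b}\}$, starting from $\mathtt a$, this rule produces the word $\mathtt{abaabbaababb}\dots$

Squares can be treated in the same way. Let $g(W)$ be the first letter of $R(W)$ if $W$ is mixed, and the last letter of $W$ otherwise.

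\begin{theorem}\label{Theorem Square}
Every word that obeys $g$ and has no two equal consecutive letters is square-free.
\end{theorem}

The existence of some polynomial-time rule with this property, which implies the conjecture on lists of size three, is Rosenfeld's theorem \cite{Rosenfeld}. What is new in Theorem \ref{Theorem Square} is the explicit rule and a proof that needs no computer. It gives a greedy procedure over three letters which never stops and never goes back: append the earliest letter different from the last one and from $g(W)$. The procedure begins with $\mathtt{abcbacabcacb}\dots$

A related question is what happens when the adversary also writes letters. Games of this kind were studied by Pegden \cite{Pegden} and by Grytczuk, Kozik, and Micek \cite{GKM}. Fix an integer $m\geq 1$. In each of infinitely many rounds, Bob appends at most $m-1$ letters of his choice and names two distinct letters, and then Alice appends one of these two. We determine the value of this game for every $m$.

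\begin{theorem}\label{Theorem Game}
Alice has a strategy that keeps the exponent of every factor at most $2m$. Bob has a strategy that forces a factor of exponent at least $2m$, already over two letters.
\end{theorem}

The proofs are given in Section 2. Their main tool, Lyndon roots with respect to two opposite orders, comes from the proof of the runs theorem by Bannai, I, Inenaga, Nakashima, Takeda, and Tsuruta \cite{Runs}. Sugahara, Nakashima, Inenaga, Bannai, and Takeda \cite{Tries} extended that theorem to tries. The existence statement of Corollary \ref{Corollary Lists} can also be derived from their bound, by counting the dead ends of a finite tree of overlap-free words. As far as we know, this connection with avoidance has not been noticed before. We do not settle the conjectures of \cite{GKN} for three and four letters. In the last section we explain what the method gives for insertions and state some open problems.

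\section{Proof of the main result}

All three theorems rest on one general lemma. It says that a repetition shows its period, as the length of the root, before it grows into a square. Recall that a word is \emph{primitive} if it is not a power of a shorter word. We need two standard facts, valid for any order on the letters (see \cite[Chapter 5]{Lothaire}):
\begin{itemize}
\item[(a)] Every primitive word has a cyclic shift that is Lyndon.
\item[(b)] A Lyndon word of length at least two begins with its least letter and ends with a different letter.
\end{itemize}
By (b), the first and the last letter of a root $R(W)$ are always different.

The lemma is essentially the mirror image of \cite[Lemmas 3.2 and 3.3]{Runs}. We include a full proof.

\begin{lemma}\label{Lemma Root}
Let $W=w_1\dots w_t$ be a word, and let $s\geq1$ and $p\geq 2$ be integers with $t\geq s+2p-1$. Suppose that the following conditions hold:
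\begin{itemize}
\item[(1)] The factor $w_s\dots w_t$ has period $p$, and $X=w_s\dots w_{s+p-1}$ is primitive.
\item[(2)] Either $s=1$ or $w_{s-1}\neq w_{s+p-1}$.
\end{itemize}
Then there is an index $r$, with $s+p-1\leq r\leq s+2p-2$, such that for every $i\in\{r,r+p,r+2p,\dots\}$ with $i\leq t$, the word $W_i$ is mixed and
$$R(W_i)=w_{i-p+1}\dots w_i.$$
\end{lemma}

\begin{proof}
If $s>1$, let $\prec$ be that one of the two orders in which $w_{s-1}\prec w_{s+p-1}$. If $s=1$, let $\prec$ be either of them.

The factors of length $p$ ending at positions $s+p-1,\dots,s+2p-2$ are the cyclic shifts of $X$. Their reversals are the cyclic shifts of the primitive word $\tilde X$. By (a), one of these factors, say $U$, has a reversal which is Lyndon with respect to $\prec$. Let $r$ be the position at which it ends, and let $i$ be as in the statement. By periodicity, $W_i$ ends with $U$.

The word $U$ is primitive and has length at least two, so it is mixed. It ends with $xy^j$, where $x\neq y$. By (b), $y$ is the least letter of $U$, and so $y\prec x$. Hence $W_i$ is mixed and the order $\prec_{W_i}$ is $\prec$.

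It remains to show that no longer suffix of $W_i$ has a Lyndon reversal. Let $1\leq h\leq i-p$, and consider the words
$$Y=w_iw_{i-1}\dots w_h\qquad\text{and}\qquad Z=w_{i-p}w_{i-p-1}\dots w_h.$$
Then $Z$ is a proper non-empty suffix of $Y$. When $Z$ is compared with $Y$, the letter $w_q$ of $Z$ is compared with the letter $w_{q+p}$ of $Y$, for $q=i-p,i-p-1,\dots,h$. These letters are equal as long as $q\geq s$. We distinguish two cases.

If $h\geq s$, then $Z$ is a proper prefix of $Y$. If $h<s$, then $s>1$ and $h\leq s-1\leq i-p$. The first difference then occurs at $q=s-1$, where $w_{s-1}\prec w_{s+p-1}$. In both cases $Z\prec Y$, so $Y$ is not Lyndon. Thus $R(W_i)=U$.
\end{proof}

The lemma will be applied as follows. Take a factor of exponent at least $2$, with least period $p$, and extend it to the left for as long as it has period $p$. Call the resulting factor $w_s\dots w_t$ \emph{left-maximal}. Its least period is still $p$, so its prefix of length $p$ is primitive, and its exponent has not decreased. If $p\geq 2$, then $W_t$ satisfies all assumptions of Lemma \ref{Lemma Root}.

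\begin{proof}[Proof of Theorem \ref{Theorem Overlap}]
Suppose that $W$ obeys the rule \eqref{Rule} and has a factor of exponent greater than $2$. Then it has a left-maximal factor $w_s\dots w_t$ with least period $p$ and $t\geq s+2p$.

If $p=1$, then $w_s=w_{s+1}=w_{s+2}$. The first equality gives $f(W_{s+1})=w_{s+1}$, so the letter $w_{s+2}$ was forbidden.

If $p\geq2$, take the index $r$ from Lemma \ref{Lemma Root} and write
$$R(W_r)=w_{r-p+1}\dots w_r=u_1u_2\dots u_p.$$
We have $r-p+1\geq s$ and $r+2\leq s+2p\leq t$, so by periodicity $w_{r+1}=u_1$ and $w_{r+2}=u_2$. Since $u_1\neq u_p$, the mixed word $W_r$ does not end with $w_{r+1}$. Therefore $f(W_{r+1})=u_2$, and the letter $w_{r+2}$ was forbidden. In both cases we have a contradiction.

Finally, the reversal of $R(V)$ is the longest Lyndon prefix of $\tilde V$ with respect to $\prec_V$. This is the first factor of the Lyndon factorization of $\tilde V$, which Duval's algorithm \cite{Duval} finds with $O(|V|)$ comparisons.
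\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem Square}]
Suppose that $W$ has a factor of exponent at least $2$. Then it has a left-maximal factor $w_s\dots w_t$ with least period $p$ and $t\geq s+2p-1$. Consecutive letters are distinct, so $p\geq2$. For the index $r$ from Lemma \ref{Lemma Root} we have $r+1\leq t$, and hence
$$w_{r+1}=w_{r-p+1}=g(W_r).$$
So $W$ does not obey $g$.
\end{proof}

In the game Alice cannot break every repetition as soon as it appears. Instead she keeps a record of the threats and removes at least half of them with each move.

\begin{proof}[Proof of Theorem \ref{Theorem Game}]
We begin with Bob. He always names $\mathtt a$ and $\mathtt b$, and whenever Alice plays $x$, he appends $x^{m-1}$. If Alice chooses the same letter $x$ twice in a row, then the word contains $x^{2m}$. Otherwise the word is periodic and has factors of arbitrarily large exponent.

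Now we describe the strategy of Alice. Let $W=w_1w_2\dots$ be the word being built. Once $w_{i+1}$ has been played, put
$$p_i=\begin{cases}|R(W_i)|,&\text{if $W_i$ is mixed and $w_{i+1}\neq w_i$,}\\ 1,&\text{otherwise.}\end{cases}$$
An index $i$, with $1\leq i<n$, is \emph{alive at time $n$} if $w_j=w_{j-p_i}$ for all $i<j\leq n$. Such an index \emph{expects} the letter $w_{n+1-p_i}$. It is still alive at time $n+1$ exactly when $w_{n+1}$ is the letter it expects. Of the two letters named by Bob, Alice plays one that is expected by at most half of the indices currently alive.

Let $A_n$ be the set of indices alive at time $n$, so that $A_0=A_1=\emptyset$. The only index that can belong to $A_{n+1}\setminus A_n$ is $n$. We claim that at most $m$ indices are alive at the start of each round, and that
\begin{equation}\label{Survivors}
|A_n\cap A_{n+1}|\leq 2m-2\qquad\text{for all }n.
\end{equation}
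Indeed, suppose that a round starts with at most $m$ indices alive. Bob plays at most $m-1$ letters, and each of them adds at most one index. So at most $2m-2$ indices are alive before each of his letters, and at most $2m-1$ when Alice is to move. At most $m-1$ of them survive her letter, and at most one new index appears. The claim follows by induction.

Suppose that $W$ has a factor of exponent greater than $2m$. Then it has a left-maximal one, with least period $p$, starting at some position $s$ and reaching at least the position $t=s+2mp$. If $p=1$, put $r=s$. If $p\geq2$, let $r$ be given by Lemma \ref{Lemma Root} applied to $W_t$. Consider the $2m-1$ indices
$$i=r,\ r+p,\ \dots,\ r+(2m-2)p.$$
They all satisfy $s+p-1\leq i\leq t-2$, so $w_j=w_{j-p}$ for all $i<j\leq t$.

Moreover, $p_i=p$ for each of them. For $p=1$ this holds because $w_{i+1}=w_i$. For $p\geq 2$ the root $R(W_i)$ has length $p$, and $w_{i+1}$ equals its first letter, which differs from its last letter $w_i$. Thus all these $2m-1$ indices belong to $A_{t-1}\cap A_t$. This contradicts \eqref{Survivors}.
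\end{proof}

Since a rule looks only at the past, it can be applied along all branches of a tree at once.

\begin{corollary}\label{Corollary Trees}
Let every vertex of a tree be given a list of two colors. Then the vertices can be colored from their lists so that no path carries a non-empty word of the form $XXXX$.
\end{corollary}

\begin{proof}
Choose a top vertex and color the tree from the top down. Give each further vertex a color different from $f(V)$, where $V$ is the word read from the top vertex to its parent. By Theorem \ref{Theorem Overlap}, every downward path carries an overlap-free word.

Suppose that some path carries $XXXX$, with $|X|=p$. Its highest vertex splits it into two downward paths sharing that vertex. Their numbers of vertices add up to $4p+1$, so one of them has at least $2p+1$ vertices. Its word has period $p$, and hence exponent greater than $2$, a contradiction.
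\end{proof}

Fourth powers cannot be replaced by cubes here, because the repetition threshold of $2$-colored trees is $7/2$, as shown by Ochem and Vaslet \cite{OchemVaslet}. Cubes can be avoided on trees with lists of some larger constant size, by a theorem of Kozik and Micek \cite{KozikMicek}.

\section{Discussion}

Let us return to insertions. It is conjectured in \cite{GKN} that no square-free word over four letters is extremal. Lemma \ref{Lemma Root} disposes of those squares in which the inserted letter stands at an end.

\begin{proposition}\label{Proposition Insertions}
In every non-empty square-free word over a $4$-letter alphabet one can insert a letter, in at least six ways, so that the new letter is neither the first nor the last letter of a square.
\end{proposition}

\begin{proof}
Let $W$ be such a word, of length $n$. There are $2n+4$ insertions in which the new letter differs from its neighbors. Consider one of them, say of $x$ after $W_j$, and suppose that $W_jx$ ends with a square $XX$. Then $p=|X|\geq2$, and the square starts at position $s=j+2-2p$. The word $X$ is a factor of $W$, so it is primitive. Condition (2) of Lemma \ref{Lemma Root} also holds, for otherwise $w_{s-1}\dots w_j$ would be a square.

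Applying the lemma to $W_jx$, we get an index $r$ with $2\leq r\leq j$ and $|R(W_r)|=p$. This index determines $p$. It then determines $s$, as the least position for which $w_s\dots w_r$ has period $p$. Hence it determines $j=s+2p-2$ and $x=w_{s+p-1}$. So the new letter ends a square in at most $n-1$ of our insertions. By symmetry, it begins a square in at most $n-1$ of them, and at least six insertions remain.
\end{proof}

To prove the conjecture one would also have to control the squares that contain the new letter in their interior. We were not able to do this.

Further problems concern longer lists. Corollary \ref{Corollary Lists} says that arbitrary lists of size two have the same repetition threshold as the binary alphabet. One may ask whether this holds for lists of every size. The threshold of the ternary alphabet is $7/4$, by a theorem of Dejean \cite{Dejean}, so the next case is the following.

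\begin{conjecture}
From any sequence of lists of size three one can choose an infinite word in which every factor has exponent at most $7/4$.
\end{conjecture}

A new idea seems necessary here, since a repetition of exponent close to $7/4$ need not contain a Lyndon shift of its period.

Finally, with lists of size two our rule may leave only one possibility at each step, so it says little about the number of overlap-free words. Rosenfeld \cite{Rosenfeld} conjectured that identical lists of size three admit the fewest square-free words. We expect the same for overlaps.

\begin{conjecture}
For every sequence of lists of size two and every $n$, the number of overlap-free words of length $n$ that can be chosen from the lists is at least the number of binary overlap-free words of length $n$.
\end{conjecture}

\end{document}
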